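\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\price}{\mathtt{price}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\buy}{\mathtt{buy}}
\newcommand{\query}{\mathtt{query}}
\newcommand{\update}{\mathtt{update}}

\title{Sublinear-Time Market Makers for Combinatorial Securities:\\ A Halving Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hossain, Wang, and Yu showed that a combinatorial prediction market under the logarithmic market scoring rule (LMSR) can be run in linear space and sublinear time per operation exactly when its securities have finite VC dimension. Their algorithm rests on the low-crossing spanning trees of Chazelle and Welzl, whose known constructions use multiplicative weights, linear programming, or random sampling.

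We give a short deterministic proof that uses none of these. We scan the securities once, and refine a partition of the outcomes whenever a security halves the parts of many outcomes. An outcome's part can be halved only logarithmically often, so few refinements take place. Pairing outcomes inside the final parts and repeating yields a partition tree. With $n$ outcomes, a family $\F$ of securities, and dual shattering dimension $d>1$, the market runs in time $O(n^{1-1/d}\log^2 n)$ per operation after $O(n|\F|)$ preprocessing. We also prove the converse directly, by counting subspaces.
\end{abstract}

\section{Introduction}
A prediction market turns bets into forecasts. In a combinatorial market, a bet names a set of outcomes and pays if one of them occurs. An \emph{automated market maker} (AMM) must quote a price for each such bet and revise its prices after every trade. Under Hanson's LMSR~\cite{Hanson}, both tasks take time $O(n)$ if we list all $n$ outcomes. This is too slow for a large outcome space, so a designer would like to know which families of bets allow something faster.

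Hossain, Wang, and Yu~\cite{HWY} answered this question: the dividing line is finite VC dimension. Their proof translates the market into a range query problem and solves that problem on a partition tree. The main difficulty, finding a tree in which every bet touches few nodes, is delegated to the theory of low-crossing spanning trees~\cite{CW,CM21}. \emph{We show that one greedy scan, analyzed by counting halvings, can replace this theory.}

\subsection{Our contribution}
We prove both directions of the characterization (Theorem~\ref{thm:main}), together with the two general results of~\cite{HWY} behind it: the equivalence with range queries (Theorem~\ref{thm:equiv}) and the bound by the visiting number (Theorem~\ref{thm:visit}). The only combinatorial result we import is the Sauer--Shelah lemma.

\paragraph{Finite VC dimension.}
The new step is Lemma~\ref{lem:scan}, which finds a low-crossing matching in one pass over the securities. Its proof is a few lines of counting, with no weights, probability, or packing lemma. Repeated matchings form a knockout tournament, and the tournament itself serves as the partition tree.

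Table~\ref{tab:results} compares the resulting bounds. Our visiting number is a factor $\log n$ larger than that of the tree quoted in~\cite[Theorem~3.7]{HWY}. This does not affect the characterization, since both trees give time $O(n^{1-\epsilon})$ for every $\epsilon<1/d$.

\paragraph{Infinite VC dimension.}
The lower bound of~\cite{HWY} is quoted from range searching. We prove it for the market itself, allowing the algorithm to subtract, divide, compare, and take exponentials and logarithms. As in~\cite{CW}, it concerns the worst $n$-point subset of an infinite set system. Remark~\ref{rem:reading} explains why it has to be read this way.

\begin{table}[t]
\caption{Partition trees for LMSR on $(\X,\F)$, with $n=|\X|$ and dual shattering dimension $d>1$.}
\label{tab:results}
\centering\small
\begin{tabular}{llll}
\toprule
Source & Method & Visiting number & Preprocessing\\
\midrule
\cite{CW,CM21}, as in \cite{HWY} & weights, packing lemma & $O(n^{1-1/d}\log n)$ & $\tilde O(|\F|n^{2/d}+n^{2+2/d})$, expected\\
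\cite{CM26} & weights, sampling & $\tilde O(n^{1-1/d})$ & $\tilde O(n|\F|+n^2)$, expected\\
Theorem~\ref{thm:tree} & halving & $O(n^{1-1/d}\log^2 n)$ & $O(n|\F|)$, deterministic\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
\paragraph{Combinatorial prediction markets.}
Pricing under LMSR is \#P-hard for several succinct betting languages~\cite{Chen}. For intervals, Dud\'ik, Wang, Pennock, and Rothschild~\cite{Dudik} obtain logarithmic time by storing a multiplier and a partial sum at each node of a search tree. We use their bookkeeping on an arbitrary partition tree, in place of the lazy propagation of~\cite{HWY}. Our proof of the equivalence is a streamlined form of the one in~\cite{HWY}. That paper also treats other scoring rules and decentralized exchanges, which we do not revisit.

\paragraph{Low-crossing matchings and trees.}
Welzl~\cite{Welzl} and Chazelle and Welzl~\cite{CW} choose edges one at a time. A packing lemma supplies a short edge, and the ranges that cross it have their weights doubled. Haussler's packing bound~\cite{Haussler} later removed a logarithmic factor. Har-Peled~\cite{HP} replaces the reweighting by rounding a linear program, and Csik\'os and Mustafa~\cite{CM21} speed it up by sampling. Dreier and Kuske~\cite{DK} avoid weights by sampling and contracting twins. They need bounds on both the primal and the dual shatter function, and for $d>1$ they obtain the weaker exponent $1-1/d^2$ (see~\cite{CM26}).

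The closest work is the recent algorithm of Csik\'os and Mustafa~\cite{CM26}, who also apply it to LMSR. It already avoids the packing lemma. Like ours, it pairs points inside the cells cut out by a few ranges and charges refinements to a logarithmic budget. It draws both the ranges and the pairs at random, maintains exponential weights on the ranges, relates the two distributions by double counting, and restarts when the cells run out of pairs. In our argument a threshold test selects the ranges, and \emph{every} pairing inside the final cells works.

\paragraph{Other borrowed ideas.}
Charging to the smaller half of a split goes back to Hopcroft~\cite{Hopcroft}. Refining until no set makes much progress is the usual pattern of regularity proofs; see~\cite{Towsner} for bounded VC dimension. Keeping one point of each pair and recursing is the standard passage from matchings to spanning trees. Our lower bound combines linearization, a standard device of algebraic complexity, with Odlyzko's observation~\cite{Odlyzko} that a subspace contains few vertices of the cube.

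\section{Preliminaries}
\subsection{AMMs for prediction markets}
Let $\X$ be a set of $n\ge2$ outcomes and let $\F$ be a nonempty family of subsets of $\X$, called \emph{ranges}. Each range is offered as a security. The family is given as a list, with an oracle that tests whether $x\in E$. We write $\one_E$ for the indicator vector of $E$.

\begin{definition}[LMSR market]
Fix $b>0$ and let $C(w)=b\ln\sum_{x\in\X}e^{w_x/b}$. An \emph{LMSR algorithm} preprocesses an arbitrary initial state $w\in\R^\X$ and then serves the following requests, for $E\in\F$ and $s\in\R$.
\begin{itemize}
\item $\price(E)$ returns $\sum_{x\in E}e^{w_x/b}\big/\sum_{x\in\X}e^{w_x/b}$.
\item $\cost(E,s)$ returns $C(w+s\one_E)-C(w)$.
\item $\buy(E,s)$ replaces $w$ by $w+s\one_E$.
\end{itemize}
Its \emph{running time} is the worst-case time of one request.
\end{definition}

Following~\cite{CW,HWY}, we charge a request only for its arithmetic. A memory cell holds a real number. A step applies one of $+,-,\times,/,\exp,\ln$, or a comparison, to cells and constants. Inspecting the range is free, including deciding how it meets a given subset of $\X$. Thus the next step may depend in any way on $E$ and on the results of earlier comparisons. \emph{Space} is the number of cells kept between requests. Preprocessing must take a bounded number of steps for each fixed $(\X,\F)$. For our own preprocessing we count all work, including oracle calls.

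\subsection{Complexity of set systems}
A set $Y$ is \emph{shattered} if every subset of $Y$ has the form $E\cap Y$ for some range $E$. The \emph{VC dimension} is the supremum of the sizes of finite shattered sets.

The \emph{atoms} of $\A\subseteq\F$ are the classes of points that belong to the same members of $\A$. The \emph{dual shatter function} $\pi^*(m)$ is the largest number of atoms of at most $m$ ranges. We work with the condition
\begin{equation}\label{eq:dual}
\pi^*(m)\le c\,m^d\qquad\text{for all integers }m\ge1,
\end{equation}
where $c,d\ge1$ are constants. The least admissible $d$ is called the \emph{dual shattering dimension}. The next fact is classical~\cite{Sauer,Shelah,Assouad}, and Appendix~\ref{app:dual} recalls its derivation.

\begin{lemma}\label{lem:dual}
If $(\X,\F)$ has VC dimension at most $D$, then $|\F|\le(n+1)^D$, and \eqref{eq:dual} holds with $d=2^{D+1}-1$ and $c=2^d$.
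\end{lemma}

\subsection{Range query and range update (RQRU)}
For weights $W:\X\to\R_{>0}$, write $W(E)=\sum_{x\in E}W(x)$. An \emph{RQRU algorithm} preprocesses $W$ and serves two kinds of request, for $E\in\F$ and $S>0$. The request $\query(E)$ returns $W(E)$, and $\update(E,S)$ multiplies the weight of every point of $E$ by $S$.

\section{Algorithmic and hardness results for LMSR}
The following is the characterization of~\cite[Corollary~3.8 and Proposition~3.11]{HWY}, with explicit bounds.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $(\X,\F)$ has VC dimension at most $D$, it has an LMSR algorithm with space $O(n)$ and running time $O(n^{1-\epsilon_D})$, where $\epsilon_D=2^{-(D+1)}$. Preprocessing is deterministic and takes time $O(n|\F|)=O(n^{D+1})$. Under \eqref{eq:dual}, the running time is $O(n^{1-1/d}\log^2n)$ if $d>1$, and $O(\log^3n)$ if $d=1$.
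\item[(b)] If a set system $(\mathcal U,\mathcal R)$ has infinite VC dimension, then for every $n$ there is an $n$-point set $\X\subseteq\mathcal U$ on which every LMSR algorithm for $\F=\{R\cap\X:R\in\mathcal R\}$ with space $O(n)$ has running time $\Omega(n)$.
\end{enumerate}
\end{theorem}

Restricting a set system to a subset cannot increase its VC dimension, so the two cases together classify all set systems. Sections~\ref{sec:equiv} and~\ref{sec:tree} prove~(a), and Section~\ref{sec:hard} proves~(b).

\subsection{Equivalence between LMSR and RQRU}\label{sec:equiv}
\begin{theorem}\label{thm:equiv}
On any set system, an RQRU algorithm with query time $T_Q$ and update time $T_U$ gives an LMSR algorithm with price and cost time $T_Q+O(1)$ and buy time $T_Q+T_U+O(1)$. Conversely, an LMSR algorithm with price time $T_P$ and buy time $T_B$ gives an RQRU algorithm with query time $T_P+O(1)$ and update time $T_P+T_B+O(1)$. Each reduction adds $O(1)$ space and $O(n)$ preprocessing.
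\end{theorem}

\begin{proof}
Put $W(x)=e^{w_x/b}$ and $S=e^{s/b}$, and keep $M=W(\X)$ in an extra cell. Then $\query(E)=M\cdot\price(E)$, and $\buy(E,s)$ changes the state exactly as $\update(E,S)$ does. This change multiplies $M$ by
\[
\rho=1+(S-1)\,\price(E),
\]
and $\cost(E,s)=b\ln\rho$. In either direction, one price or query call therefore determines $\rho$, which is all we need to quote a cost or to keep $M$ current.
\end{proof}

\subsection{Partition tree scheme for LMSR}\label{sec:tree}
\subsubsection{Multipliers on a partition tree}
\begin{definition}
A \emph{partition tree} is a rooted tree whose leaves are the points of $\X$ and whose internal nodes have at least two children. Let $N(v)$ be the set of leaves in the subtree of $v$. A range $E$ \emph{crosses} $v$ if $N(v)$ has points both inside and outside $E$. It \emph{visits} the root and all children of crossed nodes. The \emph{visiting number} is the largest number of nodes visited by one range.
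\end{definition}

\begin{theorem}\label{thm:visit}
A partition tree with visiting number $V$ gives RQRU and LMSR algorithms with running time $O(V)$, space $O(n)$, and $O(n)$ further preprocessing.
\end{theorem}

\begin{proof}
The tree has fewer than $2n$ nodes. Give each node $v$ a multiplier $a(v)$, so that $W(x)$ is the product of the multipliers on the path from the root to $x$. Initially the leaves hold their weights and all other nodes hold $1$. For $A\subseteq\X$, define
\[
\sigma_A(v)=\sum_{x\in A\cap N(v)}\ \prod_{u\text{ on the path from }v\text{ to }x}a(u).
\]
Then $\sigma_A(\mathrm{root})=W(A)$, and every internal node satisfies
\begin{equation}\label{eq:rec}
\sigma_A(v)=a(v)\sum_{u\text{ child of }v}\sigma_A(u).
\end{equation}
We store $a(v)$ and $\sigma_\X(v)$ at each node, initializing the latter by~\eqref{eq:rec}.

For $\query(E)$, evaluate $\sigma_E(\mathrm{root})$ recursively. The value $\sigma_E(v)$ is $\sigma_\X(v)$ if $N(v)\subseteq E$, is $0$ if $N(v)\cap E=\emptyset$, and is given by~\eqref{eq:rec} if $v$ is crossed.

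For $\update(E,S)$, multiply $a(v)$ and $\sigma_\X(v)$ by $S$ at each visited node with $N(v)\subseteq E$. The path to $x$ meets exactly one such node if $x\in E$ and none otherwise, so the new weights are correct. The only other values of $\sigma_\X$ that change are at crossed nodes, and we recompute them bottom-up by~\eqref{eq:rec}.

Both requests do $O(1)$ work per visited node. Theorem~\ref{thm:equiv} gives the statement for LMSR.
\end{proof}

\subsubsection{Building the tree by halving}
It remains to find a tree with a small visiting number. A range \emph{separates} a pair of points if it contains exactly one of them.

\begin{lemma}\label{lem:scan}
Assume \eqref{eq:dual}, and let $Y\subseteq\X$ have $k\ge2$ points. In time $O(k|\F|)$ we can find at least $k/4$ disjoint pairs in $Y$ such that every range separates at most
\[
t=(2c)^{1/d}\,k^{1-1/d}\log_2k
\]
of them.
\end{lemma}

\begin{proof}
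Start with the partition of $Y$ into one part, and scan the ranges once, in any order. When $E$ is scanned, each current part $P$ has two sides, $P\cap E$ and $P\setminus E$. Call the points on the smaller side \emph{minority points} of $E$, breaking ties arbitrarily. If $E$ has more than $t$ minority points in total, \emph{accept} it and split every part into its nonempty sides. Otherwise do nothing. After the scan, pair the points inside each part arbitrarily, leaving at most one point per part unpaired. Each range takes time $O(k)$.

\emph{Few pairs are separated.} An accepted range separates no pair. Suppose $E$ was not accepted. The two points of any pair were in the same part when $E$ was scanned. If $E$ separates them, one of them was a minority point of $E$. So $E$ separates at most $t$ pairs.

\emph{There are many pairs.} When a range is accepted, the part containing each of its minority points shrinks to at most half its size. This can happen to a given point at most $\log_2k$ times. Hence the number $m$ of accepted ranges satisfies $mt\le k\log_2k$, that is, $cm^d\le k/2$. The final parts are the atoms of these $m$ ranges restricted to $Y$, so there are at most $\max\{1,cm^d\}\le k/2$ of them. At least $k/2$ points are therefore paired.
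\end{proof}

\begin{theorem}\label{thm:tree}
Assume \eqref{eq:dual}. In time $O(n|\F|)$ we can build a binary partition tree whose visiting number is $O(n^{1-1/d}\log^2n)$ if $d>1$, and $O(\log^3n)$ if $d=1$.
\end{theorem}

\begin{proof}
Begin with $n$ one-node trees, each represented by its point. In each round, apply Lemma~\ref{lem:scan} to the current representatives. For each pair $\{x,y\}$ it returns, join the trees of $x$ and $y$ under a new root labeled $\{x,y\}$, and let $x$ represent the joined tree. After $j$ rounds at most $(3/4)^jn$ representatives remain. So we reach a single tree after $h=O(\log n)$ rounds, its height is at most $h$, and the total time is $O(n|\F|)$.

Fix a range $E$. The number of labels it separates is at most
\[
\kappa=(2c)^{1/d}\log_2 n\sum_{j<h}\bigl((3/4)^jn\bigr)^{1-1/d},
\]
which is $O(n^{1-1/d}\log n)$ if $d>1$ and $O(\log^2n)$ if $d=1$. A crossed node with no crossed child has one child inside $E$ and the other outside, so $E$ separates its label. Every crossed node is such a node or an ancestor of one. Hence $E$ crosses at most $h\kappa$ nodes and visits at most $1+2h\kappa$.
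\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Theorem~\ref{thm:visit} to the tree of Theorem~\ref{thm:tree}. If the VC dimension is at most $D$, Lemma~\ref{lem:dual} bounds $|\F|$ and gives \eqref{eq:dual} with $1/d>\epsilon_D$. The strict inequality absorbs the logarithms.
\end{proof}

\subsection{Hardness results for LMSR}\label{sec:hard}
The lower bound needs no trades: it already holds for the first price request.

\begin{lemma}\label{lem:count}
Suppose an LMSR algorithm on $(\X,\F)$ stores $m$ cells and answers any first price request by reading at most $t\le m$ of them. Then $|\F|\le2^{t+1}\binom mt$.
\end{lemma}

\begin{proof}
Parametrize the initial state by $W\in\R_{>0}^\X$. For each $E\in\F$, consider the computation consisting of preprocessing followed by $\price(E)$. There is a nonempty open set of inputs on which each of these finitely many computations follows a fixed branch. To find it, take the comparisons in order. Each tests the sign of a function that is continuous on the current open set. Either the function vanishes on the whole set, or we pass to a nonempty open subset where it has one strict sign.

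On the final open set the stored cells are smooth functions $g_1,\dots,g_m$ of $W$, and each price $p_E=W(E)/W(\X)$ is computed from $t$ of them by a fixed sequence of smooth operations. Fix a point $W$ of this set. By the chain rule, $\nabla p_E$ lies in the span of $t$ of the vectors $\nabla g_i$. Differentiating $W(E)=W(\X)\,p_E$ gives
\[
\one_E=W(\X)\,\nabla p_E+p_E\,\one_\X .
\]
So all the vectors $\one_E$ lie in a union of $\binom mt$ subspaces of dimension at most $t+1$. A subspace of dimension $k$ contains at most $2^k$ zero-one vectors, because its projection onto some $k$ coordinates is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\X$ be a shattered set of $n$ points, so that $|\F|=2^n$. Suppose the space is $m\le\lambda n$ for a constant $\lambda$, and the running time is $T$. A request reads at most $t=\min\{m,2T+1\}$ cells. Put $\tau=t/n$. Lemma~\ref{lem:count} and $\binom mt\le(em/t)^t$ give
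\[
1-\frac1n\le\tau\log_2\frac{2e\lambda}{\tau}.
\]
The right side tends to $0$ as $\tau\to0$. Hence $\tau$ is at least a positive constant depending only on $\lambda$, and $T=\Omega(n)$.
\end{proof}

\begin{remark}\label{rem:reading}
A finite set system always has finite VC dimension, so~(b) must refer to an infinite system, and the hard outcome space is a shattered subset of it. The conclusion is false for an arbitrary sequence of finite systems whose VC dimensions grow. For example, let $\F$ consist of all subsets of $\lfloor\log_2n\rfloor$ fixed outcomes. The VC dimension is unbounded, yet storing those weights and $W(\X)$ gives running time $O(\log n)$. Corollary~3.12 of~\cite{HWY} applies the lower bound to two sequences of finite systems, the pairing and $1$-junta securities. That corollary does not hold as stated: Appendix~\ref{app:examples} gives linear-space algorithms with running time $o(n)$ for both.
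\end{remark}

\section{Open problems and conclusion}
Sublinear-time LMSR markets follow from two counts: a few ranges have few atoms, and a point's atom can be halved only $\log_2n$ times. The tree of Theorem~\ref{thm:tree} does not depend on the scoring rule, so it can also be used in the other algorithms of~\cite{HWY} that accept an arbitrary partition tree.

Two questions remain. First, Lemma~\ref{lem:scan} loses a logarithmic factor against the optimal matchings obtained from~\cite{CW,Haussler}. Can an equally simple argument remove it? Second, when the VC dimension grows slowly with $n$, as for pairing securities, what is the best running time in linear space?

\appendix
\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}
The Sauer--Shelah lemma~\cite{Sauer,Shelah} states that a family of subsets of an $m$-point set with VC dimension at most $k$ has at most $\sum_{i\le k}\binom mi\le(m+1)^k$ members. This gives the bound on $|\F|$.

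The rest is Assouad's argument~\cite{Assouad}. The atoms of a family $\A$ of at most $m$ ranges correspond to the distinct sets $\{E\in\A:x\in E\}$ for $x\in\X$. Suppose there are more than $(m+1)^d$ of these sets. By the Sauer--Shelah lemma they shatter $d+1=2^{D+1}$ members of $\A$, which we name $E_I$ for $I\subseteq\{0,\dots,D\}$. For each $i\in\{0,\dots,D\}$ there is then a point $x_i$ that lies in $E_I$ exactly when $i\in I$. The $D+1$ points $x_i$ are distinct and shattered by $\F$, a contradiction. Hence $\pi^*(m)\le(m+1)^d\le2^dm^d$. \qed

\section{The examples in Remark~\ref{rem:reading}}\label{app:examples}
This appendix is not used in the proof of Theorem~\ref{thm:main}. For \emph{pairing securities}, the outcomes are the $n=K!$ rankings of $K$ candidates, and the ranges are the events ``$i$ is ranked above $j$''. For \emph{$1$-junta securities}, the outcomes are the $n=2^K$ strings in $\{0,1\}^K$, and the ranges are the events $x_i=1$.

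\begin{proposition}
Both families have LMSR algorithms with space $O(n)$ and running time $o(n)$ as $K\to\infty$.
\end{proposition}

\begin{proof}
We use a tree of depth two, whose middle nodes are blocks of outcomes. A range visits the root, all blocks, and the leaves of the blocks it crosses. By Theorem~\ref{thm:visit}, it suffices to make this count $o(n)$. Let $K$ be large and put $r=\lceil\log_2K\rceil$.

For pairing securities, put two rankings in the same block if they agree in every position after the first $r$. There are $n/r!$ blocks. The range for $(i,j)$ crosses a block only if both candidates are in the first $r$ positions, and this holds for at most a fraction $r^2/K^2$ of all rankings. The visiting number is at most $1+n/r!+nr^2/K^2=o(n)$.

For $1$-junta securities, choose $g=\lfloor(K-r)/r\rfloor$ disjoint groups of $r$ coordinates among the last $K-r$. Assign each of the $2^r$ values of the first $r$ bits to a group, as evenly as possible. Since $g\le2^r$, each group receives at most a fraction $2/g$ of the values. Form a block by fixing the first $r$ bits and all other coordinates outside their assigned group. There are $n/2^r$ blocks. The range $x_i=1$ crosses only blocks whose group contains $i$, and these hold at most $2n/g$ strings. The visiting number is at most $1+n/2^r+2n/g=o(n)$.
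\end{proof}

\end{document}
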